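\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Rt}{\widetilde{R}}
\newcommand{\Ih}{\widehat{I}}
\newcommand{\ep}{\varepsilon}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Gal}{\operatorname{Gal}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{A Milnor conjecture for the graded representation ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
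Let $F$ be a field of characteristic $\ne 2$, with absolute Galois group $G$.
Guillot and Min\'a\v{c} defined a map from the mod $2$ Milnor $K$-theory of $F$
to the mod $2$ graded ring of real representations of $G$, and asked whether it
is an isomorphism. We prove that it is an isomorphism for $F$ and all its
extensions if and only if $F$ contains $\xi+\xi^{-1}$ for each root of unity
$\xi$ of $2$-power order. In particular it is one whenever $F$ contains a real
closed or an algebraically closed field.

This follows from a theorem which holds for every $F$ and which concerns the
Grothendieck--Witt ring itself. Take the ring of orthogonal representations of
the maximal pro-$2$ quotient of $G$, twisted by the cyclotomic character, and
divide by the intersection of the powers of its augmentation ideal. The result
is $GW(F)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field of characteristic different from $2$. Milnor \cite{Mi}
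proposed two descriptions of its mod $2$ $K$-theory $k_*(F)$, and both are now
theorems. The first, proved by Voevodsky \cite{Vo}, is an isomorphism
\[ h_F\colon k_*(F)\longrightarrow H^*(G,\F_2), \]
where $G$ is the absolute Galois group. The second, proved by Orlov, Vishik and
Voevodsky \cite{OVV}, says that $\ell(a)\mapsto\langle a\rangle-1$ induces
isomorphisms
\begin{equation}\label{eq-ovv}
k_n(F)\longrightarrow \Ih^n/\Ih^{n+1}\qquad (n\ge 1),
\end{equation}
where $\Ih$ is the ideal of forms of rank zero in the Grothendieck--Witt ring
$GW(F)$.

Guillot and Min\'a\v{c} \cite{GM} suggested a third description. Let
$R(G)=R(G,\R)$ be the ring of continuous real representations of $G$, with finite
image. Write $I$ for its augmentation ideal, $\Gamma^n\supset I^n$ for the
$\gamma$-filtration, and $\gr R(G)$ for the graded ring of the latter. Each
$a\in F^\times$ gives a character $\ep_a(g)=g\sqrt a/\sqrt a$. They showed that
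$\ell(a)\mapsto \ep_a-1$ defines a ring homomorphism
\[ \zeta\colon k_*(F)\longrightarrow \gr R(G)\otimes\F_2 , \]
and raised the question of its bijectivity \cite[\S4.2]{GM}. They then turned to
a more tractable variant, in which $G$ is replaced by the $W$-group and the
target by its subring generated in degree $1$, and verified it for several
classes of fields.

Our first theorem concerns the original map and the whole of its target. It
involves the following condition.
\begin{itemize}
\item[(C)] The field $F$ contains $\xi+\xi^{-1}$ for every root of unity $\xi$ of
$2$-power order in its separable closure.
\end{itemize}

\begin{thm}\label{thm-main}
Suppose that $F$ satisfies {\rm (C)}. Then $\zeta$ is an isomorphism. More
precisely, for each $n\ge1$ the rule $\langle a\rangle\mapsto\ep_a$ defines
isomorphisms of rings
\[ GW(F)/\Ih^n\otimes\Z_{(2)}\;\cong\; R(G)/I^n\otimes\Z_{(2)}
\;\cong\; R(G)/\Gamma^n\otimes\Z_{(2)} . \]
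If $F$ contains $\xi+\xi^{-1}$ for all roots of unity $\xi$, this holds without
tensoring with $\Z_{(2)}$.
\end{thm}

Thus, when $F$ contains a real closed or an algebraically closed field, the
completion of the real representation ring of $G$ is the completed
Grothendieck--Witt ring of $F$. Under (C) we also obtain an isomorphism
$\gr R(G)\otimes\F_2\cong H^*(G,\F_2)$ carrying algebraic Chern classes to
Stiefel--Whitney classes (Corollary~\ref{coro-sw}).

The hypothesis cannot be weakened, in the following sense.

\begin{thm}\label{thm-sharp}
Suppose that $F$ does not satisfy {\rm (C)}. Then $\zeta$ has a non-zero kernel in
degree $3$ for the field $F(\mu_8)(x,y)$. Hence $\zeta$ is an isomorphism for all
extensions of $F$ if and only if {\rm (C)} holds.
\end{thm}

The failure comes from the cyclotomic character, and it disappears when this
character is built into the representations. Let $Q$ be the maximal pro-$2$
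quotient of $G$. Through the cyclotomic character, it acts on the ring
\[ \Lambda=\Z[\tfrac12][\,\cos(2\pi/2^m): m\ge1\,]\subset\R . \]
We define a ring $\Rt(Q)$ by using cocycles $Q\to O_N(\Lambda)$ in place of
homomorphisms $Q\to O_N(\R)$. It depends only on the group $Q$ and its action on
$\Lambda$. Condition (C) means that this action is trivial, and then
$\Rt(Q)=R(Q)$.

\begin{thm}\label{thm-twisted}
For every field $F$ of characteristic different from $2$, there is a surjective
ring homomorphism
\[ q\colon \Rt(Q)\longrightarrow GW(F), \]
commuting with exterior powers, whose kernel is $\bigcap_n I^n$. In $\Rt(Q)$ we
have $\Gamma^n=I^n=q^{-1}(\Ih^n)$ for all $n\geq 1$. Consequently
$\ell(a)\mapsto\ep_a-1$ induces isomorphisms
\[ k_n(F)\;\cong\; I^n/I^{n+1}=\gr^n\Rt(Q)\qquad (n\ge1). \]
\end{thm}

The mechanism is simple to describe. The map $q$ twists the unit form by a
cocycle. Induction reduces everything to representations of rank two, and the
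group of rotations of a binary form is a torus. Kummer theory for this torus
shows that two such representations with the same twisted form differ by an
infinitely divisible cohomology class. Their difference is then divisible by
arbitrarily high powers of elements of $I$, and this last property survives
induction.

\begin{rmk}
The twist of a form by an orthogonal Galois representation is Fr\"ohlich's
construction \cite{Fr}. Its Stiefel--Whitney classes were compared with those of
the representation by Serre \cite{Se}, Fr\"ohlich and Kahn \cite{Ka1}, and Snaith
\cite{Sn} related orthogonal representations to Witt rings in his work on local
root numbers. For complex representations, Carlsson observed that divisibility of
characters can make the $I$-adic filtration stationary, and that Kummer theory
supplies such divisibility \cite[\S7]{Ca}. His programme looks for the $K$-theory
of $F$ in a derived completion, whereas for real representations we find
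$k_*(F)$ in the ordinary one. The $\gamma$-filtration of Grothendieck--Witt rings
was studied by Zibrowius \cite{Zi}, and that of representation rings of finite
groups by Chetard \cite{Ch1,Ch2}. In general it is not preserved by induction,
which is why we work with a different ideal in \S\ref{subsec-ideal}.
\end{rmk}

When (C) fails, we do not compute the untwisted ring $\gr R(G)\otimes\F_2$. We
bound the kernel of $\zeta$ from above and from below, and we leave open whether
$\zeta$ is always onto.

Section~\ref{sec-twisted} introduces $\Rt(Q)$ and establishes an induction theorem
for it. Section~\ref{sec-gw} proves Theorem~\ref{thm-twisted}. In
Section~\ref{sec-milnor} we pass to absolute Galois groups, prove
Theorems~\ref{thm-main} and~\ref{thm-sharp}, and give examples. References to
\cite{GM} follow the numbering of the arXiv version.

\section{Twisted representations}\label{sec-twisted}

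No ground field appears in this section. We define twisted representations of a
pro-$2$ group, show that their equivalence can be tested modulo $3$, and deduce
that they are all built from representations of rank at most two.

\subsection{Definitions}

Let $E_m$ be the real subfield of $\Q(\mu_{2^{m+2}})$, and let $\Lambda_m$ be the
integral closure of $\Z[\frac12]$ in $E_m$. The union of the $\Lambda_m$ is
$\Lambda$, and we call $E$ the union of the $E_m$. We identify $\Gal(E/\Q)$ with
$\Sigma=1+4\Z_2$. The prime $2$ is totally ramified in $E$, the odd primes are
unramified, and $3$ is inert.

\begin{lem}\label{lem-weber}
The only totally real quadratic extension of $E_m$ which is unramified at the odd
primes is $E_{m+1}$.
\end{lem}

\begin{proof}
The maximal totally real $2$-extension of $\Q$ unramified at the odd primes has
$\Q(\sqrt2)$ as its only quadratic subfield. Its Galois group is therefore
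procyclic. As it contains $E$, it equals $E$.
\end{proof}

An \emph{oriented group} is a pro-$2$ group $Q$ with a continuous homomorphism
$\kappa\colon Q\to\Sigma$. It acts on $\Lambda$, and its open subgroups are
oriented too. A \emph{twisted representation} of rank $N$ is a locally constant
cocycle
\[ \rho\colon Q\longrightarrow O_N(\Lambda),\qquad
\rho(gh)=\rho(g)\cdot{}^g\rho(h). \]
Equivalently, it is a continuous semilinear action
$v\mapsto\rho(g)\cdot{}^gv$ on $\Lambda^N$, compatible with the form
$\sum x_i^2$. Two twisted representations are \emph{equivalent} if they are
cohomologous in $O_N(E)$. Those of rank one are the homomorphisms
$Q\to\{\pm1\}$.

Orthogonal sums, tensor products, exterior powers and induction from open
subgroups all produce $\Lambda$-modules with an evident orthonormal basis, so they
are operations on twisted representations. We write $\Rt(Q)$ for the Grothendieck
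ring of equivalence classes, and $I=I(Q)$ for the kernel of the rank. Induction is
transitive, and it satisfies the projection formula and Mackey's formula.

Exterior powers give operations $\lambda^k$ on $\Rt(Q)$ such that
$\lambda^k(x+y)=\sum\lambda^i(x)\lambda^{k-i}(y)$. As usual we put
$\gamma^k(x)=\lambda^k(x+k-1)$. We let $\Gamma^n$ be the span of the products
$\gamma^{k_1}(x_1)\cdots\gamma^{k_s}(x_s)$ with $x_i\in I$ and $\sum k_i\ge n$.

\subsection{A local-global principle}

The next result allows us to move twisted representations from one
characteristic to another. The role played by $\R$ and the prime $3$ is familiar
from the study of linear groups over $\Z[\frac12]$, see \cite{DF}.

\begin{prop}\label{prop-rigid}
Let $\rho$ and $\rho'$ be twisted representations of $Q$ of rank $N$. The
following are equivalent:
\begin{enumerate}
\item $\rho$ and $\rho'$ are cohomologous in $O_N(E)$;
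\item they are cohomologous in $O_N(\Lambda/3\Lambda)$;
\item they are cohomologous in $O_N(\Lambda/\mathfrak p)$ for every $Q$-stable
maximal ideal $\mathfrak p$ of $\Lambda$.
\end{enumerate}
When $\kappa$ is trivial, these hold if and only if $\rho$ and $\rho'$ have the
same character.
\end{prop}

\begin{proof}
Clearly (3) implies (2). Assume (1), or (2), or that $\kappa$ is trivial and the
characters agree. Choose $m$ such that $\rho$ and $\rho'$ take values in
$O_N(\Lambda_m)$, and such that in the first two cases the matrix relating them
has entries in $E_m$ or in $\Lambda_m/3\Lambda_m$.

Let $M$ and $M'$ be the module $\Lambda_m^N$ with the two semilinear actions. The
group $Q$ acts on $M$, $M'$ and $\Lambda_m$ through a finite $2$-group $P$. Put
$A=\Lambda_m^P$, and let $P_0$ be the kernel of the action of $P$ on $\Lambda_m$.
Under each of our assumptions, $P_0$ has the same character on $M$ and on $M'$.
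In case (2) this is because the character of a representation of a $2$-group is
the Brauer character of its reduction modulo $3$.

\emph{A torsor.} Let $X$ be the $A$-scheme whose points in an $A$-algebra $A'$ are
the $P$-equivariant isometries $M\otimes_AA'\to M'\otimes_AA'$ over
$\Lambda_m\otimes_AA'$. After the \'etale Galois base change $A\to\Lambda_m$, it
becomes the scheme of $P_0$-equivariant isometries from $M$ to $M'$. It is smooth,
since $|P_0|$ is invertible.

Over an algebraically closed field of characteristic $\ne2$, two orthogonal
representations of $P_0$ which are linearly isomorphic are isometric. The same is
true over $\R$ if the forms are positive definite. So $X$ has non-empty fibres,
and it has points at all real places of $A$. It is thus a torsor under the unitary
group of the $A$-algebra $B$ of $\Lambda_m$-linear $P$-endomorphisms of $M$,
equipped with the adjoint involution.

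For large $r$, the algebra $B\otimes_A\Z[\frac12,\mu_{2^r}]$ is the commutant of
$P_0$, so it is a product of Azumaya algebras over $\Z[\frac12,\mu_{2^r}]$. Hence
$B=\prod B_i$, where $B_i$ is an Azumaya algebra over the integral closure of
$\Z[\frac12]$ in a subfield of $\Q(\mu_{2^r})$. The involution is positive at each
real place. It therefore preserves each $B_i$ and acts on its centre as complex
conjugation, with fixed ring some $\Lambda_{m_i}$.

Accordingly, $X$ is a product of Weil restrictions of $\Lambda_{m_i}$-schemes
$X_i$, where $X_i$ is a torsor under the unitary group $U_i$ of $B_i$. Each $X_i$
has points at all real places. If the involution of $B_i$ is of unitary or
symplectic type, then $U_i$ has connected fibres. If it is of orthogonal type,
then $Y_i=X_i/U_i^0$ is a totally real \'etale double cover of
$\operatorname{Spec}\Lambda_{m_i}$. By Lemma~\ref{lem-weber}, this cover is either
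trivial or $\operatorname{Spec}\Lambda_{m_i+1}$.

\emph{The covers $Y_i$ are trivial.} In case (1) each $Y_i$ has a point over
$E_{m_i}$, and in case (2) it has a point modulo $3$. As $3$ is inert, either
condition forces $Y_i$ to be trivial. If $\kappa$ is trivial, then $A=\Lambda_m$,
and the covers become trivial when we replace $m$ by an integer larger than all
the $m_i$.

\emph{Conclusion.} Now each $X_i$ comes from a torsor under a smooth group with
connected fibres. By Lang's theorem it has a point over every finite residue
field. So $X$ has a point over $A/(\mathfrak p\cap A)$, and this gives (3).

By Hensel's lemma, $X_i$ has points at all places of $E_{m_i}$, except possibly
the single place above $2$. To prove (1) we must find a point over $E_{m_i}$. We
use the classification of forms over number fields \cite[Chapters 6 and 10]{Sch}.

In the symplectic case, we are dealing with alternating forms, or with hermitian
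forms over a quaternion algebra. These are classified by rank and signatures, so
we are done.

In the other two cases $B_i$ is split at the odd primes, and also at the infinite
places, by positivity. Its centre has only one place above $2$, so $B_i$ is
generically split. Thus $X_i$ is the variety of isometries between two quadratic
forms with the same determinant, or between two hermitian forms over a quadratic
extension. These forms are isometric at all places but one. Hilbert reciprocity,
applied to the Hasse invariants or to the ratio of the determinants, shows that
they are isometric at the last place too. The theorems of Hasse--Minkowski and of
Landherr give the required point.
\end{proof}

\subsection{An induction theorem}

Identify $\Lambda^2$ with $\Lambda[i]$ and its norm form, letting $\Sigma$ fix
$i$. Let $T\subset\Lambda[i]$ be the group of roots of unity of $2$-power order.
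An element $t\in\Sigma$ acts on $T$ by raising to the power $t$. Let
$D\subset O_2(\Lambda)$ be generated by $T$ and complex conjugation. A twisted
representation with values in $D$ is called \emph{dihedral}.

\begin{prop}\label{prop-induction}
Every twisted representation of $Q$ is equivalent to a sum of representations
induced from open subgroups, each of them from a representation which is dihedral
or of rank one.
\end{prop}

\begin{proof}
Suppose that $\rho$ has values in $O_N(\Lambda_m)$, with $m\ge1$, and write
$N=2n+e$ with $e\in\{0,1\}$. The field $\mathbf f=\Lambda_m/3\Lambda_m$ has
$f=3^{2^m}$ elements, and the $2$-part of $f-1$ is $2^{m+2}$. The group
$D_m=D\cap O_2(\Lambda_m)$ has order $2^{m+3}$. The $\Sigma$-stable group
\[ W=(D_m\wr S_n)\times\{\pm1\}^e\subset O_N(\Lambda_m) \]
injects into $O_N(\mathbf f)$.

Its image has odd index, as in \cite{CF}. Indeed the form is split over
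$\mathbf f$, so that
\[ |O_{2n}(\mathbf f)|=2f^{n(n-1)}(f^n-1)\prod_{j<n}(f^{2j}-1),\qquad
|O_{2n+1}(\mathbf f)|=2f^{n^2}\prod_{j\le n}(f^{2j}-1). \]
Since $f\equiv1\bmod 4$, the $2$-part of $f^j-1$ is that of $2^{m+2}j$. Hence
$|O_N(\mathbf f)|$ has the same $2$-part as $|W|=2^{(m+3)n+e}\,n!$.

The reduction of $\rho$, together with $\kappa$, is a homomorphism from $Q$ to
$O_N(\mathbf f)\rtimes\Gal(\mathbf f/\F_3)$. By Sylow's theorem its image can be
conjugated into $W\rtimes\Gal(\mathbf f/\F_3)$, and we can take the conjugating
element in $O_N(\mathbf f)$. So $\rho$ is cohomologous modulo $3$ to a cocycle
with values in $W$. By Proposition~\ref{prop-rigid} it is equivalent to this
cocycle. Such a cocycle permutes the $n$ coordinate planes and preserves the
remaining line, if there is one. The orbits give the desired decomposition.
\end{proof}

\begin{coro}\label{coro-untwisted}
If $\kappa$ is trivial, then the inclusion $\Lambda\subset\R$ induces an
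isomorphism $\Rt(Q)\cong R(Q)$.
\end{coro}

\begin{proof}
The last assertion of Proposition~\ref{prop-rigid} gives injectivity. By the
theorem of Borel and Serre \cite{BS}, a finite $2$-subgroup of $O_N(\R)$
normalizes a maximal torus. So every real representation of $Q$ is a sum of
representations induced from ones of dimension at most two. A finite $2$-subgroup
of $O_2(\R)$ is conjugate to a subgroup of $D$, and surjectivity follows.
\end{proof}

\section{The Grothendieck--Witt ring}\label{sec-gw}

We first define an ideal of elements which are invisible to the filtration. We
then show that, modulo this ideal, the dihedral representations of a Galois group
behave like binary quadratic forms. Theorem~\ref{thm-twisted} will follow.

\subsection{The ideal}\label{subsec-ideal}

In a twisted or ordinary representation ring, let $I^{[M]}$ be the ideal generated
by the $M$-th powers of the elements of $I$, and put
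\[ \N=\bigcap_M I^{[M]}\;\subset\;\bigcap_n I^n . \]

\begin{lem}\label{lem-ind}
If $U$ is an open subgroup of the oriented group $Q$, then induction maps
$\N(U)\subset\Rt(U)$ into $\N(Q)\subset\Rt(Q)$.
\end{lem}

\begin{proof}
As $Q$ is a pro-$2$ group, we may assume that $U$ has index $2$. Let $u\in I(U)$,
and let $\bar u$ be its conjugate. The elements
\[ a=\Ind u,\qquad b=\lambda^2(a)-\Ind(\lambda^2u) \]
lie in $I(Q)$, and they restrict to $u+\bar u$ and $u\bar u$. So $u^2=au-b$ in
$\Rt(U)$, and therefore $u^{4M}\in(a^M,b^M)\Rt(U)$. By the projection formula,
induction maps $I^{[4M]}(U)$ into $I^{[M]}(Q)$.
\end{proof}

The following lemma is our source of elements of $\N$.

\begin{lem}\label{lem-div}
Let $A$ be a commutative ring, and let $Z$ be a divisible torsion abelian group.
Let $\delta\colon Z\to A$ satisfy $\delta(0)=0$, $\delta(-z)=\delta(z)$ and
\begin{equation}\label{eq-cos}
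\delta(z)\delta(z')=2\delta(z)+2\delta(z')-\delta(z+z')-\delta(z-z').
\end{equation}
Then for all $z\in Z$ and $M\ge1$, there is $z'\in Z$ such that
$\delta(z)\in\delta(z')^MA$.
\end{lem}

\begin{proof}
By iteration, it suffices to treat $M=2$. Induction on $j\ge0$, using
\eqref{eq-cos}, gives
\[ \delta(jz')\equiv j^2\delta(z')\pmod{\delta(z')^2A} \]
for any $z'$. Let $e$ be the order of $z$, and choose $z'$ with $4ez'=z$. Put
$L=4e^2$, so that $Lz'=0$. Then $\delta((L+1)z')=\delta((L-1)z')$, whence
$4L\delta(z')\equiv0$. Finally
$\delta(z)\equiv16e^2\delta(z')=4L\delta(z')\equiv0$.
\end{proof}

\subsection{Dihedral Galois representations}

Let $\Omega$ be the quadratic closure of $F$, and let $Q=\Gal(\Omega/F)$. An
element $g\in Q$ acts on the roots of unity of $2$-power order through the
exponent $\ep_{-1}(g)\kappa(g)$, for a unique $\kappa(g)\in\Sigma$. This orients
$Q$. The orientation is trivial exactly when (C) holds.

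For $d\in F^\times$, let $T_d$ be the group $T$ with $Q$ acting through
$\ep_d\kappa$. A dihedral representation with determinant $\ep_d$ is given by a
cocycle $z$ with values in $T_d$: the element $g$ acts on $\Lambda[i]$ by
\[ v\longmapsto z(g)\cdot{}^gv\quad\text{if }\ep_d(g)=1,\qquad
v\longmapsto z(g)\cdot\overline{{}^gv}\quad\text{otherwise}. \]
Its class $\Delta(z)\in\Rt(Q)$ depends only on the class of $z$ in $H^1(Q,T_d)$,
a torsion group which we write additively. The characters $\ep_c$ define classes
in this group, through $\{\pm1\}\subset T_d$. We have
\[ \Delta(0)=1+\ep_d,\qquad \Delta(-z)=\Delta(z),\qquad
\Delta(z+\ep_c)=\ep_c\Delta(z). \]

\begin{lem}\label{lem-dihedral}
Modulo $\N(Q)$, the following hold.
\begin{enumerate}
\item Every dihedral representation with determinant $\ep_d$ is congruent to
$\ep_c+\ep_{cd}$ for some $c\in F^\times$.
\item If $c=x^2+dy^2\ne0$ with $x,y\in F$, then $\ep_c+\ep_{cd}\equiv1+\ep_d$.
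\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathbf T$ be the norm one torus of the \'etale algebra $F[X]/(X^2+d)$. The
group $\mathbf T(\Omega)$ is $\Omega^\times$, with its Galois action twisted by
$\ep_{-d}$. It is $2$-divisible, and its $2$-primary torsion is isomorphic to
$T_d$. The Kummer sequences for $\mathbf T$ give an exact sequence
\[ 0\longrightarrow\mathbf T(F)\otimes\Q_2/\Z_2\longrightarrow H^1(Q,T_d)
\longrightarrow H^1(Q,\mathbf T(\Omega)). \]
By Hilbert's Theorem 90, the last group is the quotient of $F^\times$ by the
non-zero values of $x^2+dy^2$. The class $\ep_c$ maps to $c$, because $c$ is the
norm of the scalar $\sqrt c$. Let $Z\subset H^1(Q,T_d)$ be the image of the first
group; it is divisible. We see that every class has the form $z+\ep_c$ with
$z\in Z$, and that $\ep_c\in Z$ when $c=x^2+dy^2$. Both claims will follow if we
show that $\Delta(z)\equiv\Delta(0)$ for $z\in Z$.

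Since $\sqrt2\in\Lambda$, the formula
\[ v\otimes w\longmapsto \tfrac1{\sqrt2}\,(vw,\,v\bar w) \]
defines an isometry $\Lambda[i]\otimes_\Lambda\Lambda[i]\to\Lambda[i]^2$. The
group $Q$ acts on $\sqrt2$ through $\ep_2$, so this isometry shows that
\[ \Delta(z)\Delta(z')=\ep_2\bigl(\Delta(z+z')+\Delta(z-z')\bigr). \]
It follows that $\delta(z)=\ep_2(\Delta(0)-\Delta(z))$ satisfies \eqref{eq-cos}.
As $\delta$ takes values in $I$, Lemma~\ref{lem-div} gives
$\delta(Z)\subset\N(Q)$.
\end{proof}

\subsection{The twisting map}

Choose a compatible system of primitive $2^m$-th roots of unity in $\Omega$. It
determines a $Q$-equivariant homomorphism $\iota\colon\Lambda\to\Omega$, whose
kernel is zero or a $Q$-stable maximal ideal. A twisted representation $\rho$
gives a cocycle $\iota\circ\rho$ with values in $O_N(\Omega)$. By Galois descent,
the fixed vectors of the corresponding semilinear action on $\Omega^N$ form a
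quadratic space $q(\rho)$ of rank $N$ over $F$.

By Proposition~\ref{prop-rigid}, equivalent representations give isometric spaces,
whatever the characteristic of $F$. Descent commutes with sums, tensor products
and exterior powers. We obtain a ring homomorphism $q\colon\Rt(Q)\to GW(F)$ which
commutes with the $\lambda^k$, and which satisfies $q(\ep_a)=\langle a\rangle$. It
is compatible with extensions of the field $F$.

\begin{proof}[Proof of Theorem~\ref{thm-twisted}]
For $U$ open in $Q$, let $S(U)\subset\Rt(U)$ be the subgroup generated by $\N(U)$
and the representations of rank one. Lemma~\ref{lem-dihedral}(1), applied to the
fixed field of $U$, shows that $S(U)$ contains the dihedral representations.

If $U'$ has index $2$ in $U$, a rank one representation of $U'$ induces to a
representation with values in $O_2(\Z)\subset D$. Together with
Lemma~\ref{lem-ind}, this gives $\Ind S(U')\subset S(U)$. By transitivity, the same
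holds for any index. Proposition~\ref{prop-induction} now yields $S(Q)=\Rt(Q)$. In
other words, the $\ep_a$ span $\Rt(Q)/\N$.

The ring $GW(F)$ is the quotient of $\Z[F^\times/F^{\times2}]$ by Witt's relations
\cite[Chapter II, \S4]{La}:
\begin{equation}\label{eq-witt}
\langle a\rangle+\langle b\rangle=\langle a+b\rangle+\langle ab(a+b)\rangle
\qquad(a+b\ne0).
\end{equation}
Apply Lemma~\ref{lem-dihedral}(2) with $d=ab$ and $c=a^2+d=a(a+b)$, and multiply
by $\ep_a$. We find that the $\ep_a$ satisfy these relations modulo $\N$. So
$\langle a\rangle\mapsto\ep_a$ defines a surjective ring homomorphism
\[ \ep\colon GW(F)\longrightarrow\Rt(Q)/\N . \]
The theorem of Arason and Pfister \cite{AP} states that $\bigcap\Ih^n=0$. Hence
$q(\N)=0$. Since $q\circ\ep$ is the identity, $\ep$ is an isomorphism and
$\ker q=\N$.

The group $\Ih$ is spanned by the elements $\langle a\rangle-1$, on which
$\gamma^k$ vanishes for $k\ge2$. Thus $\gamma^k(\Ih)\subset\Ih^k$, and we get
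\[ I^n\subset\Gamma^n\subset q^{-1}(\Ih^n)=I^n+\N=I^n . \]
Intersecting over $n$ gives $\bigcap I^n=\ker q$. Finally $q$ identifies
$I^n/I^{n+1}$ with $\Ih^n/\Ih^{n+1}$, which is $k_n(F)$ by \eqref{eq-ovv}.
\end{proof}

Note that the Milnor conjectures were used only in the last sentence.

\section{The absolute Galois group}\label{sec-milnor}

We now return to ordinary real representations. Theorem~\ref{thm-main} is obtained
by descent from a Sylow subgroup, and Theorem~\ref{thm-sharp} by a computation
with Kummer characters.

\subsection{Preliminaries on real representations}

Let $G$ be any profinite group. Suppose that $x$ is a real or complex virtual
representation of rank zero, factoring through a quotient of order $e$. If
$\mathrm{reg}$ is the regular representation of that quotient, then
$\mathrm{reg}\cdot x=0$, so
\begin{equation}\label{eq-reg}
e^nx=(e-\mathrm{reg})^nx .
\end{equation}
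In particular $I/I^n$ is a torsion group, which is $2$-primary if $G$ is pro-$2$.

Let $r(W)$ be the real representation underlying a complex representation $W$. The
map $r$ is $R(G)$-linear and commutes with the Adams operations. For a complex
character $\chi$ of degree one, put $\delta(\chi)=2-r(\chi)$. This function
satisfies \eqref{eq-cos}, with the group law written multiplicatively. By
Lemma~\ref{lem-div},
\begin{equation}\label{eq-div}
\delta(\chi)\in\N(G)\quad\text{if $\chi$ lies in a divisible group of characters.}
\end{equation}

We also need a version of Lemma~\ref{lem-ind} for arbitrary index.

\begin{lem}\label{lem-ind2}
If $U$ is open in $G$, then $\Ind\N(U)\subset I(G)^n$ for all $n$.
\end{lem}

\begin{proof}
Let $s=[G:U]$, and let $V$ be a real representation of $U$ of dimension $v$. Grade
$\R\oplus V$ by placing $V$ in degree $1$. Let $e_j$ be the part of degree $j$ of
its tensor induction to $G$, formed without signs; it has dimension
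$\binom sjv^j$. For $g\in G$ we have
\[ \sum_je_j(g)\,t^{s-j}=\prod_c\bigl(t^{|c|}+V(g_c)\bigr), \]
where $c$ runs over the cycles of $g$ on $G/U$, and $g_c\in U$ is the
corresponding conjugate of $g^{|c|}$. When $g\in U$, one factor is $t+V(g)$.
Therefore $\sum e_j(-V)^{s-j}=0$ in $R(U)$, and this implies that
$(v-V)^s\in I(G)R(U)$.

Any $u\in I(U)$ is a difference of two elements of the form $v-V$, so
$u^{2s}\in I(G)R(U)$. By the projection formula, induction maps $I^{[2sn]}(U)$ into
$I(G)^n$.
\end{proof}

\subsection{Descent from a Sylow subgroup}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $S$ be a Sylow pro-$2$ subgroup of $G$, with fixed field $L$. By (C) and
Corollary~\ref{coro-untwisted}, we have a ring homomorphism
\[ q_L\colon R(G)\longrightarrow R(S)=\Rt(S)\xrightarrow{\ q\ }GW(L), \]
and it maps $\Gamma^n$ into $\Ih^n(L)$. Fix $n$, and put
$\bar R=R(G)/I^n\otimes\Z_{(2)}$. An element of odd rank is invertible in
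$\bar R$, and its inverse is a polynomial in that element with coefficients in
$\Z_{(2)}$.

Given $x\in R(G)$, choose a finite quotient of $G$ through which it factors, and
let $U$ be the preimage of the image of $S$. The fixed field $K\subset L$ of $U$
has odd degree over $F$, so $\pi=\Ind_U^G1$ is invertible in $\bar R$. The
restriction of $x$ to $U$ comes from an element $x_K$ of $R(Q_K)$, where $Q_K$ is
the maximal pro-$2$ quotient of $U$. Moreover $q(x_K)\in GW(K)$ extends to
$q_L(x)$.

\emph{Step 1: if $q_L(x)=0$, then $x=0$ in $\bar R$.} By Springer's theorem on
extensions of odd degree \cite[Chapter VII, \S2]{La}, the map $GW(K)\to GW(L)$ is
injective. So $q(x_K)=0$. We have seen that $\ker q=\N(Q_K)$, hence
$x|_U\in\N(U)$. Lemma~\ref{lem-ind2} gives $\pi x=\Ind(x|_U)\in I^n$.

\emph{Step 2: the $\ep_a$ span $\bar R$ over $\Z_{(2)}$.} Their span is a subring
$\bar R'$. Let $\rho$ be a homomorphism $G\to O_N(\Z)$. Twisting the unit form by
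$\rho$ produces a form $\langle b_1,\dots,b_N\rangle$ over $F$, and
$q_L(\rho-\sum\ep_{b_j})=0$. By Step 1 we have $\rho\in\bar R'$. This applies to
$\pi$, so that $\pi^{-1}\in\bar R'$, and to $\Ind_U^G\ep_a$ for $a\in K^\times$.

Now the proof of Theorem~\ref{thm-twisted} shows that $x|_U$ is congruent modulo
$\N(U)$ to an integral combination of the $\ep_a$ with $a\in K^\times$. By
Lemma~\ref{lem-ind2} we get $\pi x\in\bar R'$, and so $x\in\bar R'$.

\emph{Step 3: the isomorphisms.} By Step 1, the $\ep_a$ satisfy the relations
\eqref{eq-witt} in $\bar R$. After tensoring with $\Z_{(2)}$, we thus have maps
\[ GW(F)/\Ih^n\longrightarrow R(G)/I^n\longrightarrow R(G)/\Gamma^n
\xrightarrow{\ q_L\ }GW(L)/\Ih^n(L). \]
The first two are surjective. The composite of all three is extension of scalars.
By \eqref{eq-ovv}, on graded pieces of positive degree it is the map
$k_j(F)\to k_j(L)$, which is injective by the usual transfer argument. So the
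composite is injective, and the first two maps are isomorphisms.

Comparing $n$ and $n+1$, we obtain $k_n(F)\cong\gr^nR(G)\otimes\Z_{(2)}$ for
$n\ge1$, with $\ell(a)\mapsto\ep_a-1$. Hence $\zeta$ is an isomorphism.

\emph{Step 4: odd primes.} Suppose that $F$ contains $\xi+\xi^{-1}$ for all roots
of unity $\xi$. The group $\Ih/\Ih^n$ is $2$-primary torsion, because
$2(\langle a\rangle-1)\in\Ih^2$, and $I/I^n$ is torsion. It remains to show that
$I/I^n\otimes\Z_{(p)}=0$ for each odd prime $p$.

Let $x\in I$. Choose an open subgroup $U$ of index prime to $p$ such that $x|_U$
factors through a $p$-group. If $p$ is not the characteristic, arrange also that
$U$ fixes $\mu_p$. Then $U$ fixes $\mu_{p^\infty}$, since $G$ acts on this group
through $\{\pm1\}$. By Kummer theory, or by Artin--Schreier--Witt theory in
characteristic $p$, the characters of $p$-power order of any open subgroup of $U$
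form a divisible group.

By Brauer's theorem in the form \cite[Proposition 1.5]{De}, a complex virtual
representation of rank zero of a finite group is an integral combination of
elements $\Ind(\chi-1)$, with $\chi$ of degree one. For a group of odd order,
every real virtual representation of rank zero is the image under $r$ of a complex
one. So $x|_U$ is a combination of elements $\Ind\delta(\chi)$, with $\chi$ of
$p$-power order. By \eqref{eq-div} and Lemma~\ref{lem-ind2}, we get
$x\cdot\Ind_U^G1\in I^n$. The second factor is invertible in
$R(G)/I^n\otimes\Z_{(p)}$, which ends the proof.
\end{proof}

Recall that the algebraic Chern class $c_i(\rho)$ is the class of
$\gamma^i(\rho-\dim\rho)$ in $\gr^iR(G)$. Guillot and Min\'a\v{c} constructed a
``character'' sending $c_i$ to $w_i$, with values in a quotient of the cohomology
ring \cite[Theorem 3.6]{GM}. Under (C), no quotient is needed.

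\begin{coro}\label{coro-sw}
If $F$ satisfies {\rm (C)}, there is an isomorphism of graded rings
\[ \gr R(G)\otimes\F_2\longrightarrow H^*(G,\F_2) \]
which sends $c_i(\rho)$ to $w_i(\rho)$, for every real representation $\rho$ and
every $i$.
\end{coro}

\begin{proof}
Take $h_F\circ\zeta^{-1}$. The claim about $c_i$ holds for the $\ep_a$, and hence
for their integral combinations. Given $\rho$ and $n>i$, Theorem~\ref{thm-main}
provides such a combination $y$ and an odd integer $m$ with
$m(\rho-y)\in\Gamma^n$.

The elements of $\Gamma^n$ have trivial Chern classes in degrees $1,\dots,n-1$,
since $\Gamma^n$ is stable under the $\gamma^j$ with $j\geq 1$. They have trivial
Stiefel--Whitney classes in these degrees by \cite[Lemma 3.7]{GM}. Both total
classes turn sums into products, and raising to an odd power is injective on
truncated series with constant term $1$ over an $\F_2$-algebra. So $\rho$ and $y$
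have the same $c_i$ modulo $2$, and the same $w_i$.
\end{proof}

For the $W$-group $\G$ of \cite{MS}, which is a quotient of $Q$ of exponent
dividing $4$, a single cosine is enough.

\begin{coro}
If $2$ is a square in $F$, then the map of \cite[Theorem 4.2]{GM} is an isomorphism
from $k_*(F)$ onto the subring of $\gr R(\G)\otimes\F_2$ generated in degree $1$.
\end{coro}

\begin{proof}
The map is onto by \cite[Lemma 4.4]{GM}. As $\G$ has exponent dividing $4$, the
proof of Corollary~\ref{coro-untwisted} shows that each real representation of $\G$
is realized in $O_N(\Z)$.

Take two realizations with the same character, and follow the proof of
Proposition~\ref{prop-rigid} with the trivial orientation and $m=0$. The centres of
the $B_i$ lie in $\Q(i)$, so $m_i=0$, and the covers $Y_i$ become trivial over
$\Lambda_1$. The two realizations are therefore conjugate in $O_N(\Q(\sqrt2))$.
Since $Q$ fixes $\sqrt2$, they are equivalent as twisted representations of $Q$.

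We obtain a ring homomorphism $R(\G)\to\Rt(Q)$ commuting with the $\lambda^k$. By
Theorem~\ref{thm-twisted}, it induces a left inverse to the given map.
\end{proof}

\subsection{The kernel in degree three}

For any $F$, let $F_\infty$ be the smallest separable extension satisfying (C). By
naturality and Theorem~\ref{thm-main},
\[ \ker\zeta\;\subset\;\ker\bigl(k_*(F)\to k_*(F_\infty)\bigr). \]
In the other direction we have the following result. Its proof combines
divisibility with a bound on the exponent, as one does to show that higher Chern
classes of complex Galois representations tend to vanish; compare \cite{Ka2}.

\begin{prop}\label{prop-kernel}
Suppose that the roots of unity of $2$-power order in $F$ form a finite group of
order $2^k\ge8$, with generator $\omega$. Then
$\zeta(\ell(\omega)\ell(a)\ell(b))=0$ for all $a,b\in F^\times$.
\end{prop}

\begin{proof}
It is enough to work in $R(Q)$. Put $s_a=1-\ep_a$. We must show that
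\[ s_\omega s_as_b\in2\Gamma^3+\Gamma^4 . \]
We use two standard facts. An element of rank zero and trivial determinant lies in
$\Gamma^2$, and this applies to $r(y)$ when $y$ has rank zero
\cite[Lemma 3.1 and \S4.1]{GM}. The Adams operation $\psi^l$ acts on
$\Gamma^2/\Gamma^3$ as multiplication by $l^2$ \cite[III, Proposition 3.1]{FL}.

Let $Q_m\subset Q$ be the subgroup fixing $\mu_{2^{k+m}}$, which has index $2^m$,
and let $H=\bigcap Q_m$. Let $X$ be the group of complex characters of $Q$ of
order dividing $2^k$. We identify the roots of unity of $2$-power order in
$\Omega$ with those in $\C$.

\emph{Step 1: if a complex virtual representation $y$ vanishes on $H$, then
$r(y)\in\Gamma^3$.} The group $Q/H\cong\Z_2$ is abelian. So two irreducible
representations of $Q$ whose restrictions to $H$ have a common constituent differ
by a character $\tau$ of $Q/H$. Hence $y$ is a sum of elements $(\tau-1)V$. The
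characters $\tau$ form a divisible group, so $\delta(\tau)\in I^3$ by
\eqref{eq-div}. This settles the case $V=1$.

Assume now that $V$ has rank zero and factors through a group of order $e$. Write
$\tau=\sigma^{e^3}$, with $\sigma$ a character of $Q/H$. Then
$\tau-1\equiv e^3(\sigma-1)$ modulo $(\sigma-1)^2=-\sigma\delta(\sigma)$. By
\eqref{eq-reg} and \eqref{eq-div}, we get $r((\tau-1)V)\in I^3$.

\emph{Step 2: $2\delta(\chi)\in\Gamma^3$ for $\chi\in X$.} Given $a\in F^\times$,
choose $\alpha_m\in\Omega$ with $\alpha_0^{2^k}=a$ and $\alpha_{m+1}^2=\alpha_m$.
Define a character of $Q_m$ by $\chi_m(g)=g\alpha_m/\alpha_m$. By Kummer theory,
every element of $X$ occurs as $\chi_0$. Put
\[ W_m=\Ind_{Q_m}^Q\chi_m,\qquad x_m=r(W_m-2^m)\in\Gamma^2 . \]
We have $\chi_m(hgh^{-1})=\chi_m(g)^{\kappa(h)}$ for $h\in Q$. So the restriction
of $W_m$ to $H$ is $\sum\chi_m^t$, where $t$ runs over the classes modulo
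$2^{k+m}$ which are congruent to $1$ modulo $2^k$.

On $H$, we therefore have $\psi^2W_{m+1}=2W_m$, and also $\psi^lW_m=W_m$ for
$l=1+2^k$. By Step 1, the relations
\[ 4x_{m+1}=2x_m,\qquad (l^2-1)x_m=0 \]
hold in $\Gamma^2/\Gamma^3$. This group is $2$-primary, so the second relation
gives $2^{k+1}x_m=0$. The first then gives $2x_0=2^{k+1}x_k=0$. Finally
$x_0=-\delta(\chi_0)$.

\emph{Step 3: $\delta(\chi)s_b\in2\Gamma^3+\Gamma^4$ for $\chi\in X$.} As $k\ge3$,
there is $\eta\in X$ with $\eta^4=\ep_b$. We have $1-\eta^4\equiv4(1-\eta)$ modulo
$(1-\eta)^2=-\eta\delta(\eta)$. So, modulo $\delta(\eta)\Gamma^2\subset\Gamma^4$,
\[ \delta(\chi)s_b=r\bigl((1-\chi)(1-\eta^4)\bigr)
\equiv4\bigl(\delta(\chi)+\delta(\eta)-\delta(\chi\eta)\bigr). \]
The right-hand side is in $2\Gamma^3$ by Step 2.

\emph{Step 4: conclusion.} Let $W=W_1$, which has dimension $2$. The subgroup
$Q_1$ is the kernel of $\ep_\omega$, and the conjugate of $\chi_1$ is
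$\chi_1^{1+2^k}=\chi_1\ep_a$. It follows that
\[ W\overline W=(1+\ep_\omega)(1+\ep_a), \]
and that $\det W$ agrees with $\chi_0\ep_a$ on $Q_1$. In particular $\det W\in X$.

The real representation $V=r(W)=4+x_1$ has $\lambda^4V=1$, $\lambda^3V=V$ and
$\lambda^2V=r(\det W)+W\overline W$. Using $2s_a=\delta(\ep_a)$, we compute
\begin{align*}
\gamma^4(V-4)&=2-2V+\lambda^2V\\
&=s_\omega s_a-2x_1-\delta(\det W)-\delta(\ep_\omega)-\delta(\ep_a).
\end{align*}
Multiply by $s_b$. The left-hand side lands in $\Gamma^4$, the term $2x_1s_b$ is in
$2\Gamma^3$, and Step 3 applies to the last three terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
If (C) fails, then $\kappa$ has open image. So $F(\mu_8)$ has only finitely many
roots of unity of $2$-power order, and a generator $\omega$ of this group is not a
square. Over $F(\mu_8)(x,y)$, the symbol $\ell(\omega)\ell(x)\ell(y)$ is non-zero,
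since its iterated residue at $y$ and $x$ is $\ell(\omega)$ \cite[\S2]{Mi}. By
Proposition~\ref{prop-kernel}, it lies in the kernel of $\zeta$. Conversely, (C)
passes to extensions, and Theorem~\ref{thm-main} applies to all of them.
\end{proof}

\subsection{Examples}

\subsubsection{Function fields of complex varieties}
Let $F$ have transcendence degree $d$ over $\C$. Then $\Ih^{d+1}=0$ by the
Tsen--Lang theorem. So the filtration of $R(G)$ is stationary from $I^{d+1}$
onwards, and
\[ R(G)/I^{d+1}\cong GW(F). \]
For a surface, $I^2/I^3$ is the $2$-torsion of the Brauer group of $F$.

\subsubsection{Function fields of real varieties}
Here too Theorem~\ref{thm-main} holds integrally. For $F=\R$, it reduces to the
identification of $R(\Z/2)$ with $GW(\R)$.

\subsubsection{Finitely generated fields}
For $F=\F_9(x,y)$ or $F=\Q(\mu_8)(x,y)$, the map $\zeta$ kills the non-zero symbol
$\ell(\omega)\ell(x)\ell(y)$, where $\omega$ has order $8$. The same symbol
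survives in $\gr^3\Rt(Q)$, by Theorem~\ref{thm-twisted}.

\end{document}
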